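# The connectivity of the complex of non-Hamiltonian graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The non-Hamiltonian graphs on $n$ labelled vertices form a simplicial complex $\mathcal N_n$. We prove that its connectivity is exactly $\lceil 3n/2\rceil-2$ for all $n\ge 54$, and that its Stanley–Reisner ring has depth $\lceil 3n/2\rceil$ for all $n\ge19$. For even $n\ge 20$, the first nonzero homology group is free on the cubic maximal non-Hamiltonian graphs. We also find homology in every dimension from $\lceil 3n/2\rceil-1$ to $2n-33$.

## Introduction

A property of graphs that survives the deletion of edges defines a simplicial complex, whose faces are the edge sets of the graphs with that property. Such complexes entered complexity theory through the work of J. Kahn, M. Saks and D. Sturtevant on evasiveness [9], and knot theory through that of V. Vassiliev, see [18]. E. Babson, A. Björner, S. Linusson, J. Shareshian and V. Welker [1], and independently V. Turchin [16], proved that the complex of graphs on $n$ vertices which are not 2-connected is homotopy equivalent to a wedge of $(n-2)!$ spheres of dimension $2n-5$.

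The complex $\mathcal N_n$ of graphs with no Hamilton cycle is much less well understood. J. Jonsson [7], [8, Chapter 17] showed that the above spheres split off $\mathcal N_n$ as a wedge summand. He found that they account for all the homology when $n$ is small, but that the Petersen graph contributes more when $n=10$. This left open the problem of finding the dimension in which the homology of $\mathcal N_n$ begins. To our knowledge, the connectivity for large $n$ was known only to lie between roughly $3n/2$ and $2n-6$, see [8].

We solve this problem in Theorem 2, and determine the depth of $\mathcal N_n$ in Theorem 3. The latter result is a homological strengthening of J. A. Bondy's theorem [2] that a maximal non-Hamiltonian graph on $n\geq 7$ vertices has at least $3n/2$ edges. Theorem 4 shows that the homology occupies at least $n/2-O(1)$ different dimensions.

The proofs have two parts. The first reduces $\mathcal N_n$ to a complex of 3-connected graphs, and thereby identifies the homology of the remaining summand in Jonsson's splitting (Theorem 1). The second constructs cocycles on this smaller complex. Its input is the supply of sparse maximal non-Hamiltonian graphs found by L. Clark, R. Entringer and H. Shapiro [3, 4] and by X. Lin, W. Jiang, C. Zhang and Y. Yang [11]. We replace a triangle of such a graph by a sum of graphs which we call laced paths.

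Cancelling a graph against the same graph with one irrelevant edge added is a standard device, used throughout [1, 7, 8]. We organize the cancellations by filtrations whose graded pieces are tensor products indexed by reduced graphs, as M. Markl and A. A. Voronov do for directed graph complexes [13]. A reduction to 3-connected graphs for a different complex, that of Kontsevich, was obtained by T. Willwacher [19].

**Contents:**
1. Families of graphs and their homology
2. Two-connected graphs
3. From two-connected to three-connected graphs
4. Laced paths
5. Substitution for a triangle
6. Connectivity and depth

## 1. Families of graphs and their homology

A *graph* on a finite set $V$ is a set of unordered pairs of distinct elements of $V$. Homology has integer coefficients unless stated otherwise.

Let $\Lambda$ be the exterior algebra over $\mathbb Z$ generated by all pairs, each placed in degree one. Let $\partial$ be the derivation that sends every pair to $1$. Up to sign, the monomials of $\Lambda$ are the graphs on $V$.

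A family $\mathcal F$ of graphs is *convex* if $G\subset G'\subset G''$ and $G,G''\in\mathcal F$ imply $G'\in\mathcal F$. A convex family spans a chain complex $C(\mathcal F)$, whose differential is $\partial$ with the terms outside $\mathcal F$ discarded. We write $h_j(\mathcal F)$ and $h^j(\mathcal F)$ for its homology and cohomology. Thus $j$ is the *number of edges*.

For a graph $F$, put $\mathcal F_{\supset F}:=\{G\in\mathcal F;\ G\supset F\}$. If $\mathcal F$ is a simplicial complex and $F\in \mathcal F$, then
$$
h_j(\mathcal F)=\tilde H_{j-1}(\mathcal F),\qquad h_j(\mathcal F_{\supset F})\cong\tilde H_{j-|F|-1}(\operatorname{link}F). \tag{1}
$$

**Notation.** On the vertex set $\{1,\dots,n\}$, $n\geq 3$, we consider the following convex families:

- $\mathcal N_n$, the non-Hamiltonian graphs;
- $\mathcal H_n$, the Hamiltonian graphs;
- $\mathcal B_n$, the 2-connected graphs;
- $\mathcal T_n$, the 3-connected non-Hamiltonian graphs.

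A graph is *maximal non-Hamiltonian* if it is non-Hamiltonian and any two nonadjacent vertices are the ends of a Hamilton path. These graphs are the facets of $\mathcal N_n$.

We can now state the results. The first is proved in Section 4 and the others in Section 6.

**Theorem 1.** *For $n\ge3$,*
$$
\tilde H_d(\mathcal N_n)\cong
\begin{cases}
h_{d+1}(\mathcal T_n)\oplus\mathbb Z^{(n-2)!}&\text{if } d=2n-5,\\
h_{d+1}(\mathcal T_n)&\text{otherwise.}
\end{cases}
$$

**Theorem 2.** *Put $r:=\lceil 3n/2\rceil$.*

*(i) For $n\ge8$, the complex $\mathcal N_n$ is $(r-2)$-connected.*

*(ii) For even $n\ge10$, the group $\tilde H_{r-1}(\mathcal N_n)$ is free, with a basis indexed by the cubic maximal non-Hamiltonian graphs on $\{1,\dots,n\}$.*

*(iii) The group $\tilde H_{r-1}(\mathcal N_n)$ has a direct summand $\mathbb Z$ for all even $n\ge20$ and all odd $n\ge55$.*

**Theorem 3.** *For $n\ge8$, the $(\lceil 3n/2\rceil-1)$-skeleton of $\mathcal N_n$ is Cohen–Macaulay over $\mathbb Z$. For $n\ge19$, the Stanley–Reisner ring of $\mathcal N_n$ over any field has depth $\lceil 3n/2\rceil$.*

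**Theorem 4.** *The group $\tilde H_d(\mathcal N_n)$ has a direct summand $\mathbb Z$ whenever $\lceil 3n/2\rceil-1\le d\le 2n-33$. The same holds for $d=2n-7$ when $n\ge12$.*

Three elementary tools will be used repeatedly.

**Products.** Given convex families on disjoint sets of pairs, their *product* consists of the unions of one member from each. Its chain complex is the tensor product of their chain complexes. By the Künneth theorem, if the $i$th factor has no homology below degree $r_i$, then the product has none below degree $\sum r_i$. The product is acyclic if one factor is. In particular, the family of all sets between $A$ and $B$ is acyclic when $A\subsetneq B$.

**Filtrations.** An order-preserving map from a convex family $\mathcal F$ to a poset has convex fibres. A linear extension of the poset gives a finite filtration of $C(\mathcal F)$ whose graded pieces are the chain complexes of the fibres. Hence $h_j(\mathcal F)=0$ if $h_j$ vanishes for all fibres.

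**Cocycles.** We identify cochains with chains by means of the monomial basis. The coboundary is then left multiplication by the sum of all pairs, followed by discarding the terms outside $\mathcal F$. A *transversal* of disjoint nonempty sets of pairs $E_1,\dots,E_s$ is a graph made of one element from each $E_i$.

**Lemma 5.** *Suppose that every transversal $G$ of $E_1,\dots,E_s$ belongs to $\mathcal F$, and that $G+f\notin\mathcal F$ for every pair $f\notin\bigcup E_i$. Put $\omega_i:=\sum_{e\in E_i}e$. Then $c:=\omega_1\cdots\omega_s$ is a cocycle of $\mathcal F$, with value $\pm1$ on each transversal.*

*Proof.* We have $\omega_ic=0$ because $\omega_i^2=0$. All other terms of the coboundary are discarded by assumption. ∎

## 2. Two-connected graphs

Write $\mathcal B(V)$ for the family of 2-connected graphs on $V$. When $|V|=2$, we let it consist of the single edge.

The groups in part (ii) below were computed in [1, 16], and the links corresponding to part (i) were studied by Shareshian [14]. We include a proof because we need the particular form of (ii).

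**Proposition 6.** *Let $|V|=n\ge2$.*

*(i) For every graph $F$ on $V$, $h_j(\mathcal B(V)_{\supset F})=0$ for $j<2n-3$.*

*(ii) The homology of $\mathcal B(V)$ is $\mathbb Z^{(n-2)!}$, concentrated in degree $2n-3$. Let $n\ge3$, $v\in V$ and $W:=V\setminus\{v\}$. Then $h^{2n-3}(\mathcal B(V))$ is generated by the cocycles*
$$
c\cdot(uv)\cdot\sum_{w\in W\setminus\{u\}}(wv), \tag{2}
$$
*where $u$ runs over $W$ and, for each $u$, $c$ runs over any set of cocycles generating $h^{2n-5}(\mathcal B(W))$.*

*Proof.* We use induction on $n$, the case $n=2$ being clear. A graph $G$ on $V$ is determined by $G':=G-v$ and the set $N\subset W$ of neighbours of $v$. It is 2-connected exactly when $G'$ is connected and one of the following holds:

- $G'$ is a single block, and $|N|\ge2$;
- $G'$ has several blocks, and $N$ meets the interior of each end block.

Here the interior of an end block consists of its vertices other than the cut vertex.

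Send $G$ to the graph obtained from $G'$ by completing each block. This map preserves order. Consider a nonempty fibre in $\mathcal B(V)_{\supset F}$, and let $W_1,\dots,W_b$ be the vertex sets of the blocks. Then $\sum(|W_i|-1)=n-2$.

The fibre is the product of the families $\mathcal B(W_i)_{\supset F|W_i}$ and of the family $\mathcal A$ of admissible sets $N$. By induction, the product of the first $b$ factors has no homology below degree
$$
\sum_i(2|W_i|-3)=2n-4-b.
$$
To prove (i), it remains to see that $\mathcal A$ has no homology below degree $b+1$. This is clear if $b=1$.

Let $b\ge2$. Partition $W$ into the interiors of the end blocks and singletons. The number of parts is at least
$$
(n-1)-\sum_i(|W_i|-2)=b+1.
$$
The family $\mathcal A$ is a product over these parts. The factor of an interior contains only nonempty sets. The factor of any other part $\{x\}$ is $\{\{x\}\}$ if $xv\in F$, and is acyclic otherwise. So every factor has $h_0=0$, which proves (i).

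Now let $F=\emptyset$. When $b\ge2$, a cut vertex of $G'$ gives an acyclic factor. The projection onto the fibre with $b=1$,
$$
C(\mathcal B(V))\to C(\mathcal B(W))\otimes C(\mathcal A),\qquad \mathcal A=\{N\subset W;\ |N|\ge2\},
$$
is therefore a quasi-isomorphism. The homology of $\mathcal A$ is $\mathbb Z^{n-2}$ in degree two. Its cocycles of degree two are those of the acyclic family of all subsets of $W$. They are thus spanned by the coboundaries of singletons, which are $\pm(uv)\sum_{w\ne u}(wv)$. Part (ii) follows from the Künneth theorem. ∎

## 3. From two-connected to three-connected graphs

A pair $\{u,v\}$ is *separating* for $G$ if $G-u-v$ is disconnected. Deleting two consecutive vertices of a Hamilton cycle leaves a path through all the other vertices. Consequently,
$$
\text{a Hamilton cycle uses no edge whose ends form a separating pair.} \tag{3}
$$
We combine this observation with the decomposition of a graph into triconnected components, which we recall in a form suited to simple graphs.

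**Definition 7.** An *assembly* is a graph with distinguished subgraphs, its *pieces*, built as follows. Start with one cycle or one 3-connected graph. Then repeatedly attach a further cycle or 3-connected graph that shares with the graph built so far exactly one edge and its two ends.

An edge lying in more than one piece is a *joint*. A joint is *soft* if it lies in exactly two pieces, both of them cycles, and *hard* otherwise. A *diagonal* is a pair of nonadjacent vertices of a piece that is a cycle.

The pieces are induced subgraphs, and the incidence graph of pieces and joints is a tree.

**Theorem 8** (Tutte [17]; see also [5, 6]). *Every 2-connected graph $G$ on at least three vertices is of the form $M-D$ for a unique assembly $M$ and a unique set $D$ of hard joints of $M$. Conversely, every graph of this form is 2-connected. Its separating pairs are the joints and the diagonals of $M$.*

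In the usual terminology, the bonds of the decomposition sit at the joints that are edges of $G$ or lie in at least three pieces. The restriction on $D$ is the rule that two cycles are never adjacent.

**Lemma 9.** *Let $G=M-D$ be as in Theorem 8.*

*(i) The ends of a diagonal are not joined by three internally disjoint paths in $M$.*

*(ii) The ends of a hard joint $uv$ are joined by three internally disjoint paths in $G-uv$.*

*(iii) An edge $uv$ of $G$ is a soft joint if and only if $\{u,v\}$ is separating and $G-uv$ does not contain three internally disjoint paths from $u$ to $v$.*

*Proof.* (i) Choose an interior vertex on each of the two arcs into which the diagonal divides its cycle. The rest of $M$ is attached along edges of that cycle, so the two chosen vertices separate the ends of the diagonal.

(ii) Each piece containing $uv$ provides a path from $u$ to $v$ other than that edge. A 3-connected piece provides two internally disjoint ones. This gives three paths in $M-uv$.

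Suppose that one of them uses a joint $xy\in D$. Replace $xy$ by a path through a component of $G-x-y$ lying on the side of this joint away from $uv$. Such a path exists because $G$ is 2-connected. Different joints use disjoint components, since the incidence graph is a tree.

(iii) An edge of $G$ whose ends are separating is a joint. If it is hard, apply (ii). If it is soft, then it is a diagonal of the assembly $M-uv$, in which its two cycles have merged, and (i) applies. ∎

Call an assembly *reduced* if it has no soft joints. Deleting the soft joints of $M$, and merging the cycles that they separated, gives a reduced assembly $\rho(G)$.

Let $R$ be a reduced assembly with set of joints $J$. By Theorem 8, the fibre $\rho^{-1}(R)$ consists of the graphs
$$
(R-D)\cup S, \tag{4}
$$
where $D$ is any subset of $J$, and $S$ is any set of diagonals of $R$ that is noncrossing within each cycle. The set $S$ is the set of soft joints of this graph. By (3), the graph (4) is Hamiltonian if and only if $R-J$ is. Thus *each fibre of $\rho$ lies either in $\mathcal H_n$ or in $\mathcal N_n$*.

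Let $\operatorname{Sep}(R)$ be the set of separating pairs of $R$. It is also the set of separating pairs of every $R-D$. Order the reduced assemblies by declaring $R'\le R$ if
$$
\operatorname{Sep}(R')\supsetneq\operatorname{Sep}(R),\qquad\text{or}\qquad \operatorname{Sep}(R')=\operatorname{Sep}(R)\ \text{ and }\ R'\subset R .
$$
This is a partial order, because an assembly is determined by its underlying graph.

**Lemma 10.** *The map $\rho$ is order-preserving on $\mathcal B_n$.*

*Proof.* Let $G'=(R'-D')\cup S'$ be contained in $G=(R-D)\cup S$. The condition in Lemma 9(iii) passes to 2-connected spanning subgraphs, so $S\cap G'\subset S'$. Hence $R'-D'\subset R-D$, and so $\operatorname{Sep}(R')\supset\operatorname{Sep}(R)$.

Assume that these two sets are equal, and let $uv\in D'$. Then $uv$ is a joint or a diagonal of $R$. By Lemma 9(ii), its ends are joined by three internally disjoint paths in $R'-D'\subset R$. By Lemma 9(i), it is not a diagonal. Therefore $uv\in R$, and $R'\subset R$. ∎

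Call an assembly *full* if all its pieces are triangles or 3-connected graphs. The maximal members of a fibre (4) are full assemblies.

**Lemma 11.** *Let a full assembly have $n$ vertices and $e$ edges. If all its pieces are triangles, then $e=2n-3$. If it has $a$ triangles and $b\geq 1$ three-connected pieces, then*
$$
2e-3n\ge a+4(b-1).
$$

*Proof.* The numbers $e-1$ and $n-2$ are additive under gluing along an edge. This gives the first statement. It also shows that $2e-3n+4$ is additive. The latter number equals $1$ for a triangle, and is at least $4$ for a graph of minimum degree at least three. ∎

**Proposition 12.** *Let $n\ge3$.*

*(i) The projection $C(\mathcal B_n\cap\mathcal N_n)\to C(\mathcal T_n)$ is a quasi-isomorphism.*

*(ii) For every graph $F$, $h_j((\mathcal B_n\cap\mathcal N_n)_{\supset F})=0$ for $j<\min\{3n/2,\,2n-3\}$.*

*Proof.* We filter by $\rho$. By (4), a nonempty fibre over $R$ in $(\mathcal B_n\cap\mathcal N_n)_{\supset F}$ is the product of

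- the single graph $R-J$,
- the family of sets between $F\cap J$ and $J$, and
- for each cycle of $R$, the family of noncrossing sets of its diagonals that contain those diagonals which lie in $F$.

If $J\not\subset F$, the second factor is acyclic.

Take $F=\emptyset$. The fibres with $J\ne\emptyset$ are acyclic and contain no 3-connected graph. If $J=\emptyset$, then $R$ has a single piece. This piece is not a cycle, because it is non-Hamiltonian. So it is 3-connected and the fibre is $\{R\}$. This proves (i).

For (ii), we may assume $J\subset F$. The noncrossing sets of diagonals of an $l$-gon form the boundary complex of a simplicial polytope of dimension $l-3$, see [10]. All links in this complex are spheres of full dimension. So the factor belonging to an $l$-cycle has homology only in degree $l-3$. The homology of the fibre therefore lies in degree $e$, where $e$ is the number of edges of the full assembly obtained by triangulating all cycles of $R$. Lemma 11 finishes the proof. ∎

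**Corollary 13.** *Let $G$ be a maximal non-Hamiltonian graph with $n\ge10$ vertices and $\lceil3n/2\rceil$ edges. If $n$ is even, or if $G$ has no vertex of degree two, then $G$ is 3-connected.*

*Proof.* Observe that $\lceil3n/2\rceil<2n-4$. If $G$ is not 2-connected, then by maximality it is a union of two complete graphs sharing one vertex. If their orders are $p$ and $q$, then $G$ has at least $(2p-3)+(2q-3)=2n-4$ edges, a contradiction.

So $G$ is 2-connected. It is maximal in its fibre of $\rho$, hence a full assembly. Since $2e-3n\le1$, Lemma 11 gives $b=1$ and $a\le1$. If $a=1$, then $n$ is odd and the triangle has a vertex of degree two. ∎

## 4. Laced paths

**Definition 14.** A *laced path* on an ordered set $y_1,\dots,y_m$, $m\ge2$, is a graph $Y$ consisting of the path $y_1y_2\cdots y_m$ and, for each $i\ge3$, one more edge $y_{p(i)}y_i$ with $p(i)\le i-2$. We write $Y_l$ for the laced path induced on $y_1,\dots,y_l$.

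**Example 15.** The only laced path on three vertices is the triangle. For any $m\geq 3$, the choice $p(i)=1$ for all $i$ gives the *fan* $\Phi$, in which $y_1$ is joined to every vertex of the path $y_2\cdots y_m$.

The laced paths are the transversals of the $2m-3$ sets
$$
\{y_{i-1}y_i\}\quad(2\le i\le m),\qquad \{y_jy_i;\ j\le i-2\}\quad(3\le i\le m). \tag{5}
$$
These sets partition the set of all pairs, which makes Lemma 5 applicable. We show next that every laced path, although sparse, has many Hamilton paths.

**Lemma 16.** *Let $Y$ be a laced path on $y_1,\dots,y_m$.*

*(i) There is a Hamilton path from $y_m$ to each of the other vertices. In particular, $Y$ is Hamiltonian if $m\ge3$.*

*(ii) For $2\le l<m$, there is a path from $y_l$ to some $y_j$ with $j<l$ whose interior vertices are exactly $y_{l+1},\dots,y_m$.*

*(iii) There is a Hamilton path from $y_1$ to $y_2$.*

*(iv) Each vertex is the last vertex of a Hamilton path that starts at $y_1$ or $y_2$.*

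*Proof.* (i) We use induction on $m$. The defining path reaches $y_1$. To reach $y_l$ with $2\le l<m$, follow $y_m\cdots y_{l+1}y_{p(l+1)}$, and then a Hamilton path of $Y_l$ from $y_{p(l+1)}$ to $y_l$. When $m\geq 3$, a Hamilton path from $y_m$ to $y_{m-1}$ closes up to a Hamilton cycle.

(ii) We use downward induction on $l$. For $l=m-1$, take $y_{m-1}y_my_{p(m)}$. Otherwise let $P$ be a path of the required kind for $l+1$, ending at $y_j$. If $j<l$, precede $P$ by the edge $y_ly_{l+1}$. If $j=l$, traverse $P$ backwards and continue along the edge $y_{l+1}y_{p(l+1)}$.

(iii) This is clear for $m=2$. Otherwise it is (ii) with $l=2$.

(iv) The vertices $y_1$, $y_2$ and $y_m$ are covered by (iii) and (i). For $y_l$ with $3\le l<m$, let $P$ be the path from (ii), ending at $y_j$. By induction on $m$, the graph $Y_{l-1}$ has a Hamilton path from $y_1$ or $y_2$ to $y_j$. Continue it by $P$ traversed backwards. ∎

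*Proof of Theorem 1.* For an ordering $\sigma$ of the vertices, let $c_\sigma$ be the cochain attached by Lemma 5 to the sets (5). By Lemma 16(i), it is a cocycle both of $\mathcal H_n$ and of $\mathcal B_n$.

We claim that, for any vertex $v$, the $c_\sigma$ with $\sigma$ ending in $v$ generate $h^{2n-3}(\mathcal B_n)$. This follows by induction from Proposition 6(ii). Indeed, in (2) let $c$ run over the $c_\tau$ with $\tau$ an ordering of $W$ ending in $u$. Then (2) equals $\pm c_{\tau v}$.

Thus every linear form on the free group $h_{2n-3}(\mathcal B_n)$ factors through $h_{2n-3}(\mathcal H_n)$. In other words, $h_*(\mathcal B_n)\to h_*(\mathcal H_n)$ is a split injection. The exact sequence
$$
0\to C(\mathcal B_n\cap\mathcal N_n)\to C(\mathcal B_n)\to C(\mathcal H_n)\to0
$$
and Proposition 12(i) now give $h_{j+1}(\mathcal H_n)\cong h_{j+1}(\mathcal B_n)\oplus h_j(\mathcal T_n)$. The family of all graphs is acyclic, so $h_{j+1}(\mathcal H_n)\cong h_j(\mathcal N_n)$. The theorem follows from Proposition 6(ii) and (1). ∎

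For $m\ge3$, call $t_1:=y_1$, $t_2:=y_2$ and $t_3:=y_m$ the *terminals* of $Y$. Let $u$ be a vertex and $t$ a terminal.

- We say that $t$ is a *direct entrance* for $u$ if $Y$ has a Hamilton path from $t$ to $u$.
- We say that $t$ is a *split entrance* for $u$ if the vertices of $Y$ can be partitioned into a path from $t$ to $u$ and a path joining the other two terminals. The first path may be a single vertex.

**Lemma 17.** *Let $Y$ be a laced path with $m\ge3$.*

*(i) A terminal $u$ is a split entrance for itself, and the other two terminals are direct entrances for $u$.*

*(ii) Every other vertex has at least two direct entrances and at least two split entrances.*

*Proof.* The claims about direct entrances follow from parts (i), (iii) and (iv) of Lemma 16.

The terminal $t_3$ is a split entrance for every $y_l$ with $l\ge3$. To see this, use the path $y_m\cdots y_l$ and a Hamilton path of $Y_{l-1}$ from $y_1$ to $y_2$. The paths $y_2y_3\cdots y_m$ and $y_1y_3\cdots y_m$ show that $t_1$ and $t_2$, respectively, are split entrances for themselves.

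It remains to prove that each $y_l$ with $l<m$ has a split entrance in $\{t_1,t_2\}$. We use induction on $m$, and may assume $l\ge3$. Put $z:=y_{p(l+1)}$, a vertex of $Y_l$ other than $y_l$. By induction, $Y_l$ can be partitioned into a path from $y_s$ to $z$ and a path from $y_{s'}$ to $y_l$, where $\{s,s'\}=\{1,2\}$. Extend the first path by $y_{l+1}\cdots y_m$. This exhibits $y_{s'}$ as a split entrance for $y_l$ in $Y$. ∎

## 5. Substitution for a triangle

Throughout this section, $G$ is a 3-connected maximal non-Hamiltonian graph containing a triangle $t_1t_2t_3$ whose vertices have degree three. Let $X$ be the set of the remaining vertices, and let $x_i\in X$ be the third neighbour of $t_i$.

A graph of minimum degree at least three on at most six vertices is Hamiltonian by Dirac's theorem, so $|X|\ge4$. By 3-connectivity, the $x_i$ are distinct.

For a laced path $Y$ with $m\geq 3$, let $G[Y]$ be obtained by replacing the triangle by $Y$, with the terminals of $Y$ in place of $t_1,t_2,t_3$. In both $G$ and $G[Y]$, we call the three edges $t_ix_i$ the *legs*.

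**Lemma 18.** *The graph $G[Y]$ is 3-connected and non-Hamiltonian. It becomes Hamiltonian after the addition of any missing edge that has an end in $X$.*

*Proof.* We have $G[Y_3]=G$. The graph $G[Y_i]$ arises from $G[Y_{i-1}]$ by subdividing the edge $y_{i-1}x_3$ and joining the new vertex to a vertex not on that edge. This operation preserves 3-connectivity.

A Hamilton cycle of $G[Y]$ would use exactly two legs, so it would cross $Y$ in one path between two terminals. Replacing this path by a path through the triangle would give a Hamilton cycle of $G$. Hence $G[Y]$ is non-Hamiltonian.

Let $w\in X$, and let $u\neq w$ be a vertex of $G[Y]$ not adjacent to $w$. We must find a Hamilton path from $w$ to $u$.

Suppose first that $u\in X$. A Hamilton path of $G$ from $w$ to $u$ uses exactly two legs. Replace its passage through the triangle by a Hamilton path of $Y$ between the same terminals, which exists by Lemma 17(i).

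For $u\in Y$ we need two notions on the side of $X$.

- Call $t_k$ a *direct approach* if some path from $w$ to $x_k$ has vertex set $X$.
- Call $t_k$ a *split approach* if $X$ can be partitioned into a path from $w$ to $x_i$ and a path from $x_j$ to $x_k$, where $\{i,j,k\}=\{1,2,3\}$.

If some terminal is both a direct approach and a direct entrance for $u$, the two paths combine into the required Hamilton path. The same is true if some terminal $t_k$ is both a split approach and a split entrance for $u$. In that case the Hamilton path is
$$
w\cdots x_i\,t_i\cdots t_j\,x_j\cdots x_k\,t_k\cdots u .
$$

Let $t$ be a terminal not adjacent to $w$. A Hamilton path of $G$ from $w$ to $t$ uses one leg or three legs. If it uses one, it enters the triangle at a terminal other than $t$. If it uses three, it passes through the other two terminals and arrives at $t$ by its leg. Therefore
$$
\text{some terminal other than } t \text{ is a direct approach, or } t \text{ is a split approach.} \tag{6}
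$$
If $u$ is a terminal, then (6) with $t=u$ and Lemma 17(i) give the required path.

Suppose finally that $u$ is not a terminal. Any two 2-element subsets of $\{t_1,t_2,t_3\}$ meet. By Lemma 17(ii), it is thus enough to find two direct approaches or two split approaches.

A partition of $X$ that makes $t_k$ a split approach also makes $t_j$ one. So we may assume that there is no split approach. The vertex $w$ is adjacent to at most one terminal, so (6) provides a direct approach $t_k$. Since $|X|\ge2$, we have $w\ne x_k$. Hence $w$ is not adjacent to $t_k$, and (6) with $t=t_k$ provides a second direct approach. ∎

**Proposition 19.** *Suppose moreover that at most one vertex of $G$ has degree greater than three. Let $G$ have $n_0$ vertices and $e_0$ edges. Then, for each $n\ge n_0$, the group $h_e(\mathcal T_n)$ with $e=e_0+2(n-n_0)$ has a direct summand $\mathbb Z$.*

*Proof.* Number the triangle so that $x_1$ has degree three. Fix an ordered set of $m:=n-n_0+3$ vertices for the laced paths. Each graph $G[Y]$ then has $n$ vertices and $e$ edges.

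These graphs are the transversals of the sets (5) together with the singletons formed by the edges of $G$ outside the triangle. A pair belonging to none of these sets has an end in $X$. By Lemmas 18 and 5, there is a cocycle $c$ of $\mathcal T_n$ with value $\pm1$ on every $G[Y]$.

Now consider $G[\Phi]$, where $\Phi$ is the fan. Its only possible vertices of degree greater than three are $y_1$ and one vertex of $X\setminus\{x_1\}$, and these are not adjacent. So every edge has an end of degree three, and deleting any edge destroys 3-connectivity. Hence $G[\Phi]$ is a cycle of $C(\mathcal T_n)$. As $c$ takes the value $\pm1$ on it, its class spans a direct summand $\mathbb Z$. ∎

## 6. Connectivity and depth

We need the following existence results. A *bowtie* is a pair of triangles with one common vertex. *Tietze's graph* is the Petersen graph with one vertex expanded to a triangle. The *flower snark* $J_k$ is a cubic graph on $4k$ vertices.

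**Theorem 20.** *(i)* [3, 4, 11] *For every $n\ge19$, there is a maximal non-Hamiltonian graph with $n$ vertices and $\lceil3n/2\rceil$ edges.*

*(ii)* [4], see also [12]. *Let $a\ge0$, and let $k\ge\max\{5,3a+3\}$ be odd. One can expand $a$ vertices of $J_k$ to triangles, and replace one further edge together with its ends by a bowtie, so that the result is maximal non-Hamiltonian.*

*(iii)* [3] *The Petersen graph and Tietze's graph are maximal non-Hamiltonian.*

A graph from (ii) has $n_0=4k+2a+3$ vertices. One of them has degree four and the others have degree three. It therefore has $(3n_0+1)/2$ edges, and it is 3-connected by Corollary 13. If $a\ge1$, it satisfies the hypotheses of Proposition 19.

For $a=0,1,2,3,4$, the orders $n_0$ form arithmetic progressions of difference $8$, starting at $23,33,43,61,71$, respectively. So every odd $n_0\ge55$ occurs, and every odd $n_0\ge65$ occurs with $a\ge1$.

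*Proof of Theorem 3.* Let $F\in\mathcal N_n$, and let $\mathcal S\subset\mathcal N_n$ be the subcomplex of graphs that are not 2-connected. Since $F$ is not complete, the family of all graphs containing $F$ is acyclic. Hence
$$
h_j(\mathcal S_{\supset F})\cong h_{j+1}((\mathcal B_n)_{\supset F}),
$$
which vanishes for $j<2n-4$ by Proposition 6(i).

The quotient of $C((\mathcal N_n)_{\supset F})$ by $C(\mathcal S_{\supset F})$ is the complex in Proposition 12(ii). For $n\ge8$ we have $3n/2\le2n-4$, so
$$
h_j((\mathcal N_n)_{\supset F})=0\qquad\text{for } j<\lceil3n/2\rceil. \tag{7}
$$
In view of (1), this is the Cohen–Macaulay condition for the skeleton.

By Hochster's formula [15, Chapter II], the depth over a field is the least $j$ for which $h_j((\mathcal N_n)_{\supset F})$, with coefficients in that field, is nonzero for some face $F$. By (7) and the universal coefficient theorem, the depth is at least $\lceil3n/2\rceil$. A facet $F$ gives a nonzero group for $j=|F|$. So Theorem 20(i) yields equality for $n\ge19$. ∎

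*Proof of Theorem 2.* (i) The complex $\mathcal N_n$ contains all graphs with at most three edges, so it is simply connected. Apply (7) with $F=\emptyset$ and the Hurewicz theorem.

(ii) Since $r<2n-4$, Theorem 1 gives $\tilde H_{r-1}(\mathcal N_n)\cong h_r(\mathcal T_n)$. No member of $\mathcal T_n$ has fewer than $r=3n/2$ edges, and those with exactly $r$ edges are cubic. So $h_r(\mathcal T_n)$ is the cokernel of
$$
\partial:C_{r+1}(\mathcal T_n)\to C_r(\mathcal T_n).
$$
A graph has at most one edge whose deletion leaves a cubic graph, because the ends of such an edge must be its only two vertices of degree four. Thus $\partial$ sends each basis element either to zero or to plus or minus a basis element.

The cokernel is therefore free on those cubic $G\in\mathcal T_n$ for which no $G+f$ lies in $\mathcal T_n$. Adding an edge preserves 3-connectivity, so these $G$ are exactly the 3-connected cubic maximal non-Hamiltonian graphs. By Corollary 13, the requirement of 3-connectivity is automatic.

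(iii) For even $n\ge20$, the graph from Theorem 20(i) is 3-connected by Corollary 13. It is hence cubic, and (ii) applies.

For odd $n\ge55$, take a graph $G$ of order $n$ from Theorem 20(ii). It is a cycle of $\mathcal T_n$, because $C_{r-1}(\mathcal T_n)=0$. It is also a cocycle, because it is maximal. So it spans a direct summand $\mathbb Z$ of $h_r(\mathcal T_n)$, and Theorem 1 finishes the proof. ∎

*Proof of Theorem 4.* The range $\lceil 3n/2\rceil-1\le d\le 2n-33$ is empty unless $n\ge64$. The case $d=\lceil3n/2\rceil-1$ is Theorem 2(iii).

For any other $d$ in the range, the odd number $n_0:=4n-2d-1$ satisfies $65\le n_0\le n$. Apply Proposition 19 to a graph of order $n_0$ from Theorem 20(ii) with $a\ge1$. We obtain a direct summand $\mathbb Z$ of $h_e(\mathcal T_n)$, where
$$
e=\frac{3n_0+1}{2}+2(n-n_0)=d+1 .
$$
For Tietze's graph, $n_0=12$ and $e_0=18$, so Proposition 19 gives $e=2n-6$. In both cases, Theorem 1 carries the summand over to $\tilde H_{e-1}(\mathcal N_n)$. ∎

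**Example 21.** The Petersen graph is the only 3-connected cubic non-Hamiltonian graph on ten vertices, and it has $120$ automorphisms. Theorem 2(ii) therefore determines the group in which Jonsson found additional homology:
$$
\tilde H_{14}(\mathcal N_{10})\cong\mathbb Z^{10!/120}=\mathbb Z^{30240}.
$$

**Remark 22.** Our results have a polyhedral reading. For $n\ge4$, let $P$ be the symmetric travelling salesman polytope, which has dimension $\binom n2-n$. Let $U$ be the set of points of its relative boundary at which all coordinates are positive.

The complement of $U$ in the boundary sphere is the union of the faces $\{x_e=0\}$. The nerve of these faces is the Alexander dual of $\mathcal N_n$. Applying Alexander duality twice gives
$$
\tilde H_i(U)\cong\tilde H_{i+n-1}(\mathcal N_n).
$$
For $n\ge54$, the reduced homology of $U$ therefore begins exactly in dimension $\lceil n/2\rceil$.

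**Remark 23.** We have not determined the full homotopy type of $\mathcal N_n$. In particular, we do not know whether its homology has torsion, or what its highest nonzero dimension is. By Theorem 1, both questions concern only the complex $C(\mathcal T_n)$.

## References

1. E. Babson, A. Björner, S. Linusson, J. Shareshian and V. Welker, "Complexes of not $i$-connected graphs", *Topology* **38** (1999), 271–299.
2. J. A. Bondy, "Variations on the Hamiltonian theme", *Canad. Math. Bull.* **15** (1972), 57–62.
3. L. Clark and R. Entringer, "Smallest maximally nonhamiltonian graphs", *Period. Math. Hungar.* **14** (1983), 57–68.
4. L. Clark, R. Entringer and H. Shapiro, "Smallest maximally nonhamiltonian graphs II", *Graphs Combin.* **8** (1992), 225–231.
5. W. Cunningham and J. Edmonds, "A combinatorial decomposition theory", *Canad. J. Math.* **32** (1980), 734–765.
6. J. Hopcroft and R. Tarjan, "Dividing a graph into triconnected components", *SIAM J. Comput.* **2** (1973), 135–158.
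7. J. Jonsson, "On the topology of simplicial complexes related to 3-connected and Hamiltonian graphs", *J. Combin. Theory Ser. A* **104** (2003), 169–199.
8. J. Jonsson, *Simplicial complexes of graphs*, Lecture Notes in Math., vol. 1928, Springer, 2008.
9. J. Kahn, M. Saks and D. Sturtevant, "A topological approach to evasiveness", *Combinatorica* **4** (1984), 297–306.
10. C. Lee, "The associahedron and triangulations of the $n$-gon", *European J. Combin.* **10** (1989), 551–560.
11. X. Lin, W. Jiang, C. Zhang and Y. Yang, "On smallest maximally nonhamiltonian graphs", *Ars Combin.* **45** (1997), 263–270.
12. Y. Ma, X. Hou, D. Hei and J. Gao, "Minimizing the number of edges in $\mathcal C_{\ge r}$-saturated graphs", Preprint arXiv:2002.09882.
13. M. Markl and A. A. Voronov, "PROPped up graph cohomology", Preprint, arXiv, July 2003.
14. J. Shareshian, "Links in the complex of separable graphs", *J. Combin. Theory Ser. A* **88** (1999), 54–65.
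15. R. Stanley, *Combinatorics and commutative algebra*, second edition, Birkhäuser, 1996.
16. V. Turchin, "Homologies of complexes of doubly connected graphs", *Russian Math. Surveys* **52** (1997), 426–427.
17. W. T. Tutte, *Connectivity in graphs*, University of Toronto Press, 1966.
18. V. A. Vassiliev, "Topology of two-connected graphs and homology of spaces of knots", Preprint math/9707212.
19. T. Willwacher, "The triconnected Kontsevich graph complex", Preprint.
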